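# Optimal Wasserstein-$p$ Central Limit Theorem Rates with $p+2$ Moments: Dependency Graphs and Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian approximation of sums of dependent random vectors in the Wasserstein distance $\mathcal W_p$, for every real $p\ge1$ and in every fixed dimension. For locally dependent data and for geometrically ergodic Markov chains, a moment of order $p+2$ gives the rate $\mathcal O(n^{-1/2})$. More generally, a moment of order $r\in(\max\{p,2\},p+2]$ gives $\mathcal O(n^{-(r-2)/(2p)})$. These exponents cannot be improved even for independent data. For $p\ge2$, the best previous rate in these two settings under finite moments was $\mathcal O(n^{-1/4})$, and $\mathcal O(n^{-1/2})$ was known for uniformly ergodic chains with more than $2p$ moments. We also obtain $\mathcal O(n^{-1/2})$ for polynomially mixing, possibly time-inhomogeneous chains.

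The proofs use two tools. The first inserts a smooth function between a pair of Kantorovich potentials, and extends Rio's comparison of Wasserstein and Zolotarev distances to all orders and dimensions. The second bounds $\mathcal W_p$ for an arbitrary sum through its conditional laws given single summands.

**Keywords:** central limit theorem, Wasserstein distance, Zolotarev distance, Stein's method, dependency graphs, Markov chains.

## 1 Introduction

Error bars for simulation output and stochastic algorithms usually come from a central limit theorem (CLT) for dependent vectors. Their accuracy at a finite sample size depends on the rate in that theorem. We measure this rate by
$$\mathcal W_p(\mu,\nu)=\inf\{(\mathbb E|X-Y|^p)^{1/p}:X\sim\mu,\ Y\sim\nu\},\qquad p\ge1 .$$
For centered vectors $X_0,\dots,X_{n-1}$ in $\mathbb R^d$, put $S_n=\sum_iX_i$ and $\Sigma_n=n^{-1}\operatorname{Var}(S_n)$. The quantity of interest is
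$$\Delta_{n,p}:=\mathcal W_p\big(\mathcal L(S_n/\sqrt n),\mathcal N(0,\Sigma_n)\big).$$
Throughout, $p$ and the moment order $r$ satisfy
$$p\ge1,\qquad \max\{p,2\}<r\le p+2. \tag{1}$$

Independent data provide the benchmark. For $d=1$, a moment of order $p+2$ gives $\Delta_{n,p}=\mathcal O(n^{-1/2})$ (Rio 2009, Bobkov 2018). For $d\ge2$, this is due to Raič (2018) when $p=1$ and to Bonis (2020) when $p\ge2$. Bonis also obtained $\mathcal O(n^{-(r-2)/(2p)})$ under $r$ moments. Fang, Su, Wang and Wang (2026) sharpened the dependence on the dimension and the covariance.

**Local Dependence.** The scalar case was settled by Fang (2019) for $p=2$ and by Liu and Austern (2023) for all $p$. For bounded vectors, Fang and Koike (2023) proved the rate $\mathcal O(n^{-1/2}\log n)$. Zhang and Xie (2026a) gave $\mathcal O(n^{-1/2})$ for $p=1$. For $p\ge2$ they treated $M$-dependent sequences, with rate at best $\mathcal O(n^{-1/4})$, and asked whether the independent rate holds under local dependence.

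**Markov Chains.** Consider $X_i=h_i(x_i)$ for a geometrically ergodic chain with Lyapunov function $V$. For $p=1$, Srikant (2025) obtained $\mathcal O(n^{-1/2}\log n)$ when $|h|^3\le V$. Zhang and Xie (2026a) removed the logarithm when $|h_i|^{3+\varepsilon}\le V$, and reached $\mathcal O(n^{-1/4})$ for $p\ge2$. They left open the third-moment case, the optimal rate for $p\ge2$, and subgeometric chains. Zhang and Xie (2026b) then proved $\mathcal O(n^{-1/2})$ for $p\ge2$ under uniform ergodicity and more than $2p$ moments, and asked whether fewer moments suffice.

| Data | Reference | Order | Assumption | Rate |
|---|---|---|---|---|
| Independent | Bonis (2020) | $p\ge2$ | $r$ moments | $n^{-\frac{r-2}{2p}}$ |
| Locally dependent | Fang and Koike (2023) | $p\ge2$ | bounded | $n^{-1/2}\log n$ |
| Locally dependent | Zhang and Xie (2026a) | $p=1$ | $r$ moments | $n^{-\frac{r-2}{2}}$ |
| $M$-dependent | Zhang and Xie (2026a) | $p\ge2$ | $r$ moments | $n^{-\frac{r-2}{2(p+r-2)}}$ |
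| **Locally dependent** | **Theorem 1** | $p\ge1$ | $r$ moments | $n^{-\frac{r-2}{2p}}$ |
| Geometrically ergodic | Zhang and Xie (2026a) | $p=1$ | $\lvert h_i\rvert^{3+\varepsilon}\le V$ | $n^{-1/2}$ |
| Geometrically ergodic | Zhang and Xie (2026a) | $p\ge2$ | $h_i\equiv h$, $\lvert h\rvert^r\le V$ | $n^{-\frac{r-2}{2(p+r-2)}}$ |
| Uniformly ergodic | Zhang and Xie (2026b) | $p\ge2$ | $q>2p$ moments | $n^{-1/2}$ |
| **Geometrically ergodic** | **Theorem 2** | $p\ge1$ | $\lvert h_i\rvert^r\le V$ | $n^{-\frac{r-2}{2p}}$ |
| **Polynomially mixing, see (4)** | **Theorem 3** | $p\ge1$ | $q>r$ moments | $n^{-\frac{r-2}{2p}}$ |

*Table 1. Multivariate CLT rates. At $r=p+2$, each rate in a bold row equals $n^{-1/2}$.*

### 1.1 Challenges in the Multivariate Dependent Setting

Scalar proofs combine Rio's inequality $\mathcal W_p^p\lesssim\zeta_p$, where $\zeta_p$ is the Zolotarev distance, with an expansion from Stein's method. Zhang and Xie (2026a) point out two obstacles to this route when $d\ge2$.

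**Challenge 1.** Rio's inequality is one-dimensional. Apart from $p=1$, the only multivariate case we know is $p=2$ (Bołbotowski and Bouchitté 2025).

**Challenge 2.** For integer $p$, the solution of the multivariate Stein equation just fails to gain two derivatives. This costs a logarithm at the critical moment $r=p+2$.

### 1.2 Our Contributions

- **General tools.** Lemma 1 resolves Challenge 1 for all $p$ and $d$. Proposition 2 bounds $\mathcal W_p$ for any sum of dependent vectors, without the logarithm of Challenge 2.
- **Locally dependent data.** Theorem 1 attains the independent rate on arbitrary dependency graphs, with the optimal power of the degree.
- **Markov chains.** Theorem 2 attains the independent rate under geometric drift, for time-varying functionals. Its case $p=1$, $r=3$ answers the third-moment question. Theorem 3 covers polynomial mixing, and lowers the moment threshold for additive functionals of uniformly ergodic chains from $2p$ to $p+2$.

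### 1.3 Related Work

**Other dependent settings.** Optimal scalar rates under mixing conditions appear in Liu and Austern (2022) and, for $p=2$, in Dedecker, Merlevède and Rio (2023) and Hafouta and Leppänen (2026). Fang, Koike and Su (2026) treat general multivariate martingales. Their bounds do not directly give $n^{-1/2}$ for Markov chains; see the comparison in Zhang and Xie (2026b).

**Origins of the techniques.** Lemma 1 uses the partition of unity of Whitney (1934), and is a higher-order relative of Ilmanen's insertion lemma (see Fathi and Zavidovique 2010). Higher-order Stein expansions go back to Barbour (1986), and were developed under local dependence by Fang (2019) and Liu and Austern (2023). The semigroup solution of Stein's equation is that of Barbour (1990) and Götze (1991). Bounding a high derivative of that solution by the unknown distance itself is a device of Götze (1991) and Raič (2018). Conditioning on one summand was suggested by the $\mathcal W_1$ bound in Proposition 1 of Zhang and Xie (2026a), which our proofs do not use.

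### 1.4 Notation

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_t$ for the $L^t$ norm, with $1/0=\infty$. The vector $Z$ is standard Gaussian, and $\alpha$ denotes a multi-index. For $s>0$ and $m=\lceil s\rceil-1$, set
$$[f]_s=\max_{|\alpha|=m}\sup_{x\ne y}\frac{|\partial^\alpha f(x)-\partial^\alpha f(y)|}{|x-y|^{s-m}},\qquad \zeta_s(\mu,\nu)=\sup_{[f]_s\le1}\int f\,d(\mu-\nu).$$
Taylor's formula reads
$$\Big|f(x+y)-\sum_{|\alpha|<s}\partial^\alpha f(x)\frac{y^\alpha}{\alpha!}\Big|\lesssim[f]_s|y|^s. \tag{2}$$
Constants in $\lesssim$ and $\mathcal O$ may depend on $d$, on the exponents, and on the constants in the stated assumptions. They never depend on $n$ or on the degree $D$ below.

## 2 Central Limit Theorems for Locally Dependent Data

A graph on $I=\{0,\dots,n-1\}$ is a *dependency graph* for $(U_i)_{i\in I}$ if any two disjoint index sets with no edge between them carry independent subfamilies. Let $N[i]$ consist of $i$ and its neighbors. Put $N[A]=\bigcup_{i\in A}N[i]$ and $D=\max_i|N[i]|$.

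### 2.1 CLT Rates in Wasserstein-$p$ Distance

**Theorem 1 (Locally Dependent Data).** *Assume (1). Let $U_i\in L^r$ be centered vectors in $\mathbb R^d$ with such a dependency graph, and suppose that $W=\sum_iU_i$ has covariance $I_d$. Put $L_t=D^{t-1}\sum_i\mathbb E|U_i|^t$. Then*
$$\mathcal W_p\big(\mathcal L(W),\mathcal N(0,I_d)\big)\le C(p,r,d)\big(L_r^{1/p}+\mathbf 1_{\{r>3\}}L_3\big).$$

Suppose that the $X_i$ are locally dependent, $\sup_i\mathbb E|X_i|^r\lesssim1$ and $\lambda_{\min}(\Sigma_n)\gtrsim1$. Taking $U_i=(n\Sigma_n)^{-1/2}X_i$ gives
$$\Delta_{n,p}\lesssim\lambda_{\max}(\Sigma_n)^{1/2}\Big(D^{\frac{r-1}{p}}n^{-\frac{r-2}{2p}}+\mathbf 1_{\{r>3\}}D^2n^{-1/2}\Big).$$
For bounded $D$, this is $\mathcal O(n^{-(r-2)/(2p)})$, the rate that Zhang and Xie (2026a) asked for. For $M$-dependent data with $\Sigma_n=I_d$ and $r=p+2$, their bound $(M+1)n^{-1/4}$ is replaced by its square.

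### 2.2 Optimality

The first two examples below are of a standard kind; compare Rio (2009).

**Proposition 1 (Lower Bounds).** *Assume (1) and let $d=1$.*

*(a) For independent Rademacher variables, $\Delta_{n,p}\gtrsim n^{-1/2}$.*

*(b) For every $r'>r$ there is an i.i.d. sequence with finite $r$-th moment such that $\Delta_{n,p}\gtrsim n^{-\frac{r'-2}{2p}}(\log n)^{-\frac{r'-p}{2p}}$ for large $n$.*

*(c) For every $D$ there is a locally dependent family with $\Sigma_n=1$, $\mathbb E|X_i|^r\le2^{r/2}$, $D^{r-1}n^{1-r/2}\le1$ and $L_t=1$ for all $t$, for which $\Delta_{n,1}$ exceeds a positive absolute constant.*

Thus the exponent of $n$ is optimal, no moment order below $p+2$ guarantees the rate $n^{-1/2}$, and the power of $D$ in $L_t$ cannot be lowered. Part (c) also explains why our bound for $p=1$ and $r<3$ contains $D^{r-1}$. The factor $D$ stated for that range in Theorem 1 of Zhang and Xie (2026a) cannot hold uniformly in $D$.

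## 3 Technical Overview of CLT Rates under Local Dependence

### 3.1 A Smooth Function between Kantorovich Potentials

**Lemma 1 (Insertion).** *Let $p\ge1$ and $\eta>0$. Let $u,v:\mathbb R^d\to\mathbb R$ be bounded and satisfy $u(x)-v(y)\le|x-y|^p$ for all $x,y$. There are a bounded $1$-Lipschitz function $\delta\ge\eta$ and a bounded $g\in C^\infty$ such that*

1. *$u\le g\le v-(\delta/3)^p+(3\eta)^p$;*
2. *$|\nabla^kg|\le C(p,d,k)\,\delta^{p-k}$ for all integers $k\ge1$;*
3. *$[g]_s\le C(p,d,s)\,\eta^{p-s}$ for all $s\ge p$.*

Kantorovich duality (Villani 2009, Theorem 5.10) states that $\mathcal W_p^p(\mu,\nu)$ is the supremum of $\int u\,d\mu-\int v\,d\nu$ over bounded continuous pairs as in the lemma. By parts 1 and 3, each such difference is at most $C\zeta_p(\mu,\nu)+(3\eta)^p$. Letting $\eta\to0$ proves the following.

**Corollary 1 (Rio's Inequality in $\mathbb R^d$).** *For all $p\ge1$ and all probability measures on $\mathbb R^d$ with finite $p$-th moments, $\mathcal W_p^p(\mu,\nu)\le C(p,d)\,\zeta_p(\mu,\nu)$.*

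Our CLT bounds also use the gap $(\delta/3)^p$ in part 1. It absorbs the higher cumulants of the sum, so no comparison with an Edgeworth approximation is needed.

### 3.2 An Auxiliary Bound for General Dependent Sums

Let $U_i\in L^r$ be centered, with arbitrary dependence, and let $W=\sum_iU_i$ have covariance $I_d$. For $0<s<r$ and $0<a\le r-s$, define
$$\mathcal F_s=\{f:\ [f]_s\le1,\ \ \mathbb E\,\partial^\alpha f(W)=0\text{ for all }0\le|\alpha|<s\},$$
$$R_{i,s}=\sup_{f\in\mathcal F_s}\big|\mathbb E[f(W)\mid U_i]\big|,\qquad \Theta(a,s)=\sum_i\mathbb E\big[|U_i|^aR_{i,s}\big].$$
Here we use regular conditional laws. By (2) and the centering conditions, all $f\in\mathcal F_s$ obey a common bound $|f(x)|\le C_W(1+|x|)^s$. The supremum may therefore be taken over a countable subset that is dense for locally uniform convergence. In particular, $R_{i,s}$ is measurable and $\Theta(a,s)$ is finite.

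For $s=1$, $R_{i,1}$ is the $\mathcal W_1$ distance between $\mathcal L(W\mid U_i)$ and $\mathcal L(W)$. Higher orders can be estimated by induction, because
$$f\in\mathcal F_s,\quad 1\le|\alpha|<s\quad\Longrightarrow\quad\partial^\alpha f\in\mathcal F_{s-|\alpha|}. \tag{3}$$

**Proposition 2 (Auxiliary Bound).** *Assume (1). Let $\theta\in(0,1/2)$ be so small that $r-\theta\ge p$ and $[r-\theta,r+\theta]$ contains no integer other than possibly $r$. For any $B>0$, put*
$$\Lambda=B^\theta\,\Theta(1+\theta,r-1-\theta)+\Theta(1,r-1)+B^{-\theta}\,\Theta(1-\theta,r-1+\theta),$$
*and let $\Theta_j=\Theta(1,j-1)$. Then*
$$\mathcal W_p\big(\mathcal L(W),\mathcal N(0,I_d)\big)\le C(p,r,\theta,d)\Big(\Lambda^{1/p}+\sum_{j\in\mathbb N,\ 3\le j<r}\min\big\{\Theta_j^{1/(j-2)},\Theta_j^{1/j}\big\}\Big).$$

To overcome Challenge 2, the proof splits the Stein solution at the random scale $B|U_i|$. The fine part is expanded to slightly less than the critical order, and the coarse part to slightly more. Both errors have total degree exactly $r$.

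### 3.3 Proof of Theorem 1 from the Auxiliary Bound

**Lemma 2.** *In the setting of Theorem 1, $\Theta(a,s)\lesssim D^s\sum_i\mathbb E|U_i|^{a+s}$ whenever $a,s>0$ and $2<a+s\le r$.*

Apply Proposition 2 with $B=D$. Lemma 2 gives $\Lambda\lesssim L_r$ and $\Theta_j\lesssim L_j$, which proves the theorem for $r\le3$.

For $r>3$, put $\varepsilon=L_3+L_r^{1/p}$, and recall that $t\mapsto\log L_t$ is convex. If $\varepsilon\le1$, then $L_3\le\varepsilon$ and $L_r\le\varepsilon^{r-2}$, so $L_j\le\varepsilon^{j-2}$ for $3\le j\le r$. If $\varepsilon>1$, then $L_3\le\varepsilon^3$ and $L_r\le\varepsilon^r$, so $L_j\le\varepsilon^j$. In both cases every minimum in Proposition 2 is $\mathcal O(\varepsilon)$. ∎

Lemma 1, Proposition 2 and Lemma 2 are proved in Appendices A, B and C.

## 4 Central Limit Theorems for Markov Chains

Let $(x_i)_{i\ge0}$ be a Markov chain on a space $\mathcal X$ with countably generated $\sigma$-field. Let $h_i:\mathcal X\to\mathbb R^d$ be measurable and $S_n=\sum_{i<n}h_i(x_i)$. We assume throughout that $\lambda_{\min}(\Sigma_n)\gtrsim1$.

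### 4.1 CLT Rates under Geometric Ergodicity

**Assumption 1 (Geometric Drift).** The chain is time-homogeneous, with a $\psi$-irreducible aperiodic kernel $P$. For some $V:\mathcal X\to[1,\infty)$, petite set $C$, $\lambda\in[0,1)$ and $L<\infty$, we have $PV\le\lambda V+L\mathbf 1_C$. Also $\mathbb EV(x_0)<\infty$.

Write $\pi$ for the invariant law.

**Theorem 2 (Geometrically Ergodic Chains).** *Assume (1) and Assumption 1. If $\pi(h_i)=0$ and $|h_i|^r\le V$ for all $i$, then*
$$\Delta_{n,p}=\mathcal O\big(n^{-\frac{r-2}{2p}}\big).$$
*In particular, $|h_i|^{p+2}\le V$ implies $\Delta_{n,p}=\mathcal O(n^{-1/2})$.*

This strengthens Theorems 3 and 4 of Zhang and Xie (2026a) under their assumption on the chain. An i.i.d. sequence with finite $r$-th moment satisfies Assumption 1 with $V=1+|h|^r$. By Proposition 1, both the exponent and the moment order are therefore optimal.

### 4.2 CLT Rates under Polynomial Mixing

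The chain may now be time-inhomogeneous. Let $\mu_j$ be the law of $x_j$ and $P_{j,k}$ the transition kernel from time $j$ to time $k$. Define
$$\beta(l)=\sup_{j\ge0}\int\|P_{j,j+l}(x,\cdot)-\mu_{j+l}\|_{\rm TV}\,\mu_j(dx).$$

**Theorem 3 (Polynomially Mixing Chains).** *Assume (1). Suppose that $\mathbb Eh_i(x_i)=0$, that $\sup_i\mathbb E|h_i(x_i)|^q<\infty$ for some $q>r$, and that $\beta(l)\lesssim l^{-\tau}$ with*
$$\tau\,(1-r/q)>r-1. \tag{4}$$
*Then $\Delta_{n,p}=\mathcal O(n^{-(r-2)/(2p)})$.*

For bounded $h_i$, the rate $n^{-1/2}$ thus holds once $\tau>p+1$. For a stationary geometrically ergodic chain, and in particular a uniformly ergodic one, it holds once $h\in L^q(\pi)$ for some $q>p+2$. When $r=3$, (4) is the polynomial threshold in the scalar Berry–Esseen theorem of Bolthausen (1982). Unlike Zhang and Xie (2026b), we do not track the dependence on $p$ and $d$.

## 5 Technical Overview of CLT Rates for Markov Chains

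Set $U_i=(n\Sigma_n)^{-1/2}(h_i(x_i)-\mathbb Eh_i(x_i))$.

**Lemma 3.** *In the setting of Theorem 2 or Theorem 3, $|\mathbb ES_n|\lesssim1$ and $\lambda_{\max}(\Sigma_n)\lesssim1$. Moreover,*
$$\Theta(a,s)\lesssim n^{1-(a+s)/2}\qquad\text{for }a,s>0\text{ with }a+s\le r,$$
*provided, in the setting of Theorem 3, that $r/q+s/\tau<1$.*

The proof, in Appendix D, represents conditioning by a signed kernel acting across a time window. Widening the window makes the chain forget this kernel. Each widening produces Taylor terms of the same form and of lower order, so (3) closes an induction.

**Proof of Theorems 2 and 3.** Apply Proposition 2 with $B=1$. For Theorem 3, condition (4) lets us choose $\theta$ with $r/q+(r-1+\theta)/\tau<1$. Lemma 3 gives $\Lambda\lesssim n^{1-r/2}$ and $\Theta_j^{1/(j-2)}\lesssim n^{-1/2}$. Multiplying by $\Sigma_n^{1/2}$ costs a constant factor, and restoring the mean costs $\mathcal O(n^{-1/2})$. Since $(r-2)/(2p)\le1/2$, both theorems follow. ∎

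## 6 Conclusion

In fixed dimension, neither local dependence nor geometric ergodicity changes the Wasserstein-$p$ CLT exponent or the moments needed to attain it. Several questions remain:

- Our covering argument gives poor constants in $d$. What is the correct dependence on $d$ and $p$?
- We have not shown that (4) is necessary, or treated its boundary case.
- Proposition 2 assumes no dependence structure. Can $\Theta(a,s)$ be estimated equally well for mixing random fields?

## Appendix A. Proof of Lemma 1

**Step 1: The local scale.** Let $\bar u(x,t)$ be the supremum of $u$, and $\underline v(x,t)$ the infimum of $v$, over the closed ball $\mathbb B(x,t)$. The hypothesis gives
$$\bar u(x,t)-\underline v(y,t')\le(|x-y|+t+t')^p. \tag{5}$$
Define
$$\delta(x)=\inf\{t\ge\eta:\ \bar u(x,t)+t^p\ge\underline v(x,t)\}.$$
The set in braces is a half-line, and $\delta$ is bounded because $u$ and $v$ are. If $t$ belongs to the set at $x$, then $t+|x-y|$ belongs to the set at $y$. Hence $\delta$ is $1$-Lipschitz.

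**Step 2: Local constants.** Writing $\delta=\delta(x)$, put
$$c(x)=\max\{\bar u(x,\delta/2),\ \underline v(x,2\delta)-(2\delta)^p\}.$$
Since $2\delta$ lies in the half-line, $\underline v(x,2\delta)-(2\delta)^p\le c(x)\le\bar u(x,2\delta)$. Thus $c$ is bounded, and (5) yields
$$|c(x)-c(y)|\lesssim(|x-y|+\delta(x)+\delta(y))^p. \tag{6}$$
We also have
$$\bar u(x,\delta/2)\le c(x)\le\underline v(x,\delta/2)-(\delta/2)^p+(3\eta)^p. \tag{7}$$
The upper bound is clear for the second entry of the maximum. For the first entry it follows from the definition of $\delta$ if $\delta/2\ge\eta$. If $\delta<2\eta$, it follows from (5), because $\delta^p+(\delta/2)^p\le(3\eta)^p$.

**Step 3: Gluing.** Choose a maximal family of disjoint balls $\mathbb B(z_j,\delta_j/20)$, where $\delta_j=\delta(z_j)$. For any $x$, maximality gives a $j$ with $|x-z_j|\le(\delta(x)+\delta_j)/20$. The Lipschitz property then gives $|x-z_j|\le\delta_j/4$.

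If $x\in\mathbb B(z_j,\delta_j/2)$, then $2\delta(x)/3\le\delta_j\le2\delta(x)$. By comparison of volumes, at most $60^d$ indices $j$ have this property.

Fix a smooth $\chi\ge0$ that equals $1$ on $\mathbb B(0,1/4)$ and is supported in $\mathbb B(0,1/2)$. Divide the functions $\chi((x-z_j)/\delta_j)$ by their sum, which is at least $1$. This gives a locally finite partition of unity $(\chi_j)$, with $\chi_j$ supported in $\mathbb B(z_j,\delta_j/2)$ and $|\nabla^k\chi_j|\lesssim\delta^{-k}$.

Set $g=\sum_jc(z_j)\chi_j$. Part 1 follows from (7) and $\delta_j/2\ge\delta(x)/3$. For $k\ge1$,
$$\nabla^kg(x)=\sum_j\big(c(z_j)-c(x)\big)\nabla^k\chi_j(x),$$
so (6) gives part 2.

**Step 4: Hölder bounds.** For integer $s$, part 3 follows from part 2. Otherwise let $m=\lfloor s\rfloor\ge1$. If $|x-y|\le\delta(x)/2$, then
$$|\nabla^mg(x)-\nabla^mg(y)|\lesssim|x-y|\,\delta(x)^{p-m-1}\le|x-y|^{s-m}\eta^{p-s}.$$
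If $|x-y|>\delta(x)/2$, then $\delta(x),\delta(y)\le3|x-y|$. The same bound then follows from $|\nabla^mg|\lesssim\eta^{p-s}\delta^{s-m}$ at both points. ∎

## Appendix B. Proof of Proposition 2

Let $w=\mathcal W_p(\mathcal L(W),\mathcal N(0,I_d))$. This is finite, and we may assume $w>0$. Couple $W$ and $Z$ so that $\|W-Z\|_p=w$, and let $Z'$ be an independent standard Gaussian vector.

**Step 1: Choice of the test function.** By duality, choose $u,v$ as in Lemma 1 with $\mathbb Eu(W)-\mathbb Ev(Z)\ge\frac34w^p$. Apply the lemma with $\eta=w/12$. Since $(3\eta)^p\le w^p/4$, part 1 gives
$$\mathbb Eg(W)-\mathbb Eg(Z)\ge\tfrac12w^p+3^{-p}\,\mathbb E\delta(Z)^p\gtrsim A^p,\qquad A:=w+\|\delta(Z)\|_p. \tag{8}$$
All derivatives of $g$ are bounded, which justifies the interchanges below.

**Step 2: The Stein solution.** Put $\sigma_t=(1-e^{-2t})^{1/2}$ and
$$g_t(x)=\mathbb Eg(e^{-t}x+\sigma_tZ'),\qquad F=\int_0^\infty\nabla g_t\,dt.$$
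Integrating $\partial_tg_t=\Delta g_t-x\cdot\nabla g_t$ gives
$$\mathbb Eg(W)-\mathbb Eg(Z)=\mathbb E[W\cdot F(W)-\operatorname{div}F(W)]. \tag{9}$$

We need two derivative bounds. The first is
$$[g_t]_s\lesssim e^{-t}(\sigma_t\vee\eta)^{p-s},\qquad s\ge p. \tag{10}$$
To prove it, let $\phi_\sigma$ be the density of $\sigma Z$, and put $G=g*\phi_\sigma$ and $m=\lceil p\rceil-1$. For integers $k>m$,
$$\nabla^kG(x)=\int\big(\nabla^mg(x-y)-\nabla^mg(x)\big)\otimes\nabla^{k-m}\phi_\sigma(y)\,dy=\mathcal O(\sigma^{p-k}), \tag{11}$$
because $[g]_p\lesssim1$. Interpolating between these bounds and $[G]_p\lesssim1$ gives $[G]_s\lesssim\sigma^{p-s}$. Also $[G]_s\le[g]_s\lesssim\eta^{p-s}$. As $g_t(x)=(g*\phi_{\sigma_t})(e^{-t}x)$, this proves (10).

The second bound is, for integers $k\ge1$,
$$|\nabla^kg_t(x)|\lesssim e^{-t}(\sigma_t\vee\eta)^{1-k}\,\mathbb E\big[\delta(e^{-t}x+\sigma_tZ')^{p-1}(1+|Z'|)^{k-1}\big]. \tag{12}$$
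If $\sigma_t\ge\eta$, integrate by parts $k-1$ times and use $|\nabla g|\lesssim\delta^{p-1}$. Otherwise use $|\nabla^kg|\lesssim\eta^{1-k}\delta^{p-1}$.

Since $\sigma_t\asymp\min\{\sqrt t,1\}$, we have, for all $b>0$ and $j\ge3$,
$$\int_{\sigma_t\le b}e^{-t}\sigma_t^{\theta-2}dt\lesssim b^\theta,\qquad\int_{\sigma_t>b}e^{-t}\sigma_t^{-\theta-2}dt\lesssim b^{-\theta},\qquad\int_0^\infty\frac{e^{-t}\,dt}{(\sigma_t\vee\eta)^{j}}\lesssim\min\{\eta^{2-j},\eta^{-j}\}. \tag{13}$$

Split $F=F_b^-+F_b^+$, where the two parts integrate over $\{\sigma_t\le b\}$ and $\{\sigma_t>b\}$ respectively. Let $s_\pm=r-1\pm\theta$. Since $r-\theta\ge p\ge r-2$, (10) gives $[\nabla g_t]_{s_\pm}\lesssim e^{-t}\sigma_t^{\mp\theta-2}$. Hence
$$[F_b^-]_{s_-}\lesssim b^\theta,\qquad[F_b^+]_{s_+}\lesssim b^{-\theta}. \tag{14}$$

**Step 3: Expansion given one summand.** For integers $m<r$, the map $H\mapsto(\mathbb E\partial^\alpha H(W))_{|\alpha|\le m}$ is triangular and invertible on polynomials of degree at most $m$. So for $|\alpha|<r$ there is a polynomial $H_\alpha$, with leading part $x^\alpha/\alpha!$, such that $\mathbb E\partial^{\alpha'}H_\alpha(W)=\mathbf 1_{\{\alpha'=\alpha\}}$.

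We have $H_0=1$, and the polynomials of degree one are the coordinates. For $|\alpha|\ge1$ we have $H_\alpha\in\mathcal F_{|\alpha|}$, so
$$\big|\mathbb E[H_\alpha(W)\mid U_i]\big|\le R_{i,|\alpha|}. \tag{15}$$

If $[f]_s<\infty$, then $f-\sum_{|\alpha|<s}\mathbb E[\partial^\alpha f(W)]H_\alpha$ lies in $[f]_s\,\mathcal F_s$. Therefore, almost surely and simultaneously for all such $f$,
$$\Big|\mathbb E[f(W)\mid U_i]-\sum_{|\alpha|<s}\mathbb E[H_\alpha(W)\mid U_i]\,\mathbb E\partial^\alpha f(W)\Big|\le R_{i,s}[f]_s. \tag{16}$$

Given $U_i\ne0$, set $b=B|U_i|$. Apply (16) to the components of $F_b^-$ with $s=s_-$, and to those of $F_b^+$ with $s=s_+$. Take the inner product with $U_i$, take expectations and sum over $i$. By (14), the errors total $\mathcal O(\Lambda)$.

By the choice of $\theta$, both expansions contain every term with $|\alpha|<r-1$. These terms recombine to
$$\sum_{|\alpha|<r-1}\mathbb E[WH_\alpha(W)]\cdot\mathbb E\partial^\alpha F(W).$$
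The term $\alpha=0$ vanishes. The terms $|\alpha|=1$ sum to $\mathbb E\operatorname{div}F(W)$, since $\operatorname{Var}(W)=I_d$. The only other terms are those of $F_b^+$ with $|\alpha|=r-1$, which occur when $r$ is an integer.

Put $J_j=\int_0^\infty|\mathbb E\nabla^jg_t(W)|\,dt$. For $|\alpha|=j-1$, this bounds both $|\mathbb E\partial^\alpha F(W)|$ and $\sup_b|\mathbb E\partial^\alpha F_b^+(W)|$. So (8), (9) and (15) give
$$A^p\lesssim\Lambda+\mathbf 1_{\{r\in\mathbb N\}}\Theta(1,r-1)J_r+\sum_{3\le j<r}\Theta_jJ_j. \tag{17}$$

**Step 4: The critical term.** Let $r$ be an integer. By (11) with $\sigma=1$,
$$\mathbb E\nabla^rg_t(Z)=e^{-rt}\,\mathbb E\nabla^rg(Z)=\mathcal O(e^{-t}).$$
Using $\mathbb E|W-Z|\le w$ and (10), we get
$$J_r\lesssim1+w\int_0^\infty e^{-t}(\sigma_t\vee\eta)^{-(r+1-p)}dt.$$
Here $1<r+1-p\le3$. The integral is therefore $\mathcal O(1/\eta)$, by (13) with $j=3$ if $\eta\le1$, and directly if $\eta>1$. Since $\eta=w/12$, we obtain $J_r\lesssim1$.

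**Step 5: The intermediate terms.** Let $3\le j<r$. The argument for (12), with $\sigma=1$, gives
$$|\mathbb E\nabla^jg_t(Z)|=e^{-jt}|\mathbb E\nabla^jg(Z)|\lesssim e^{-t}(1\vee\eta)^{1-j}A^{p-1}.$$
For $y\in[0,1]$ let $Z_y=Z+y(W-Z)$. Since $\delta$ is $1$-Lipschitz and $e^{-t}Z+\sigma_tZ'$ is standard Gaussian,
$$\|\delta(e^{-t}Z_y+\sigma_tZ')\|_p\le\|\delta(Z)\|_p+w=A.$$
By (12), Hölder's inequality and the independence of $Z'$,
$$|\mathbb E\nabla^jg_t(W)-\mathbb E\nabla^jg_t(Z)|\le\int_0^1\mathbb E\big[|W-Z|\,|\nabla^{j+1}g_t(Z_y)|\big]dy\lesssim e^{-t}(\sigma_t\vee\eta)^{-j}\,wA^{p-1}.$$
Integrating both bounds in $t$ and using (13) yields $J_j\lesssim A^{p-1}\min\{w^{3-j},w^{1-j}\}$.

**Step 6: Conclusion.** Inequality (17) has become
$$A^p\lesssim\Lambda+A^{p-1}\sum_{3\le j<r}\Theta_j\min\{w^{3-j},w^{1-j}\}.$$
One of the finitely many terms on the right is $\gtrsim A^p$. Since $w\le A<\infty$, either $w^p\lesssim\Lambda$, or $\max\{w^{j-2},w^j\}\lesssim\Theta_j$ for some $j$. ∎

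## Appendix C. Proofs for Locally Dependent Data

### C.1 Proof of Lemma 2

Fix $t\in(2,r]$, and put $e(i)=D^t\mathbb E|U_i|^t$. The matrix $Q(i,j)=D^{-1}\mathbf 1_{\{j\in N[i]\}}$ is symmetric and substochastic. Define $m_k=\sum_{l=0}^kQ^le$ and $m_k(A)=\sum_{i\in A}m_k(i)$. Then
$$D\|U_i\|_t\le m_k(i)^{1/t},\qquad\frac1D\sum_{j\in N[A]}m_k(j)\le m_{k+1}(A),\qquad m_k(I)\le(k+1)\sum_ie(i). \tag{18}$$
Write $W^J=\sum_{j\notin J}U_j$ and $\mathcal G_A=\sigma(U_i:i\in A)$.

**Claim.** *Let $0<s<t$, $0\le a\le t-s$, $\emptyset\ne A\subseteq I$ and $J\subseteq N[A]$. Let $\xi\in L^{t/a}$ be real and $\mathcal G_A$-measurable, and let $\mathcal G\subseteq\mathcal G_A$ be a $\sigma$-field. Then*
$$\Big\|\operatorname*{ess\,sup}_{f\in\mathcal F_s}\big|\mathbb E[\xi f(W^J)\mid\mathcal G]\big|\Big\|_{t/(a+s)}\le C(d,t,s,|A|)\,\|\xi\|_{t/a}\,m_{\lceil s\rceil}(A)^{s/t}.$$

We use induction on $k=\lceil s\rceil$. Let $N=N[A]$. The vector $W^N$ is independent of $\mathcal G_A$, and $\mathbb Ef(W)=0$. Hence
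$$\mathbb E[\xi f(W^J)\mid\mathcal G]=\mathbb E\big[\xi\,(f(W^J)-f(W^N))\mid\mathcal G\big]-\mathbb E[\xi\mid\mathcal G]\;\mathbb E\big[f(W)-f(W^N)\big].$$
The last expectation is the special case of the first term with $\xi=1$, $J=\emptyset$ and trivial $\mathcal G$. Also $\|\mathbb E[\xi\mid\mathcal G]\|_{t/(a+s)}\le\|\xi\|_{t/a}$. It thus suffices to bound the first term.

Let $Y=\sum_{j\in N\setminus J}U_j$, and expand $f(W^N+Y)-f(W^N)$ by (2). Since $|N|\le|A|D$, Hölder's inequality and (18) give $\|Y\|_t\lesssim m_1(A)^{1/t}$. The remainder contributes at most $C\,\mathbb E[|\xi||Y|^s\mid\mathcal G]$, which obeys the claimed bound. When $k=1$ there are no other terms.

For $1\le l<s$, the Taylor terms of degree $l$ form a sum over $(j_1,\dots,j_l)\in(N\setminus J)^l$. Each tuple contributes a bounded number of expressions
$$\mathbb E[\xi'\,\partial^\alpha f(W^N)\mid\mathcal G],\qquad|\alpha|=l,$$
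where $\xi'$ is $\xi$ times one coordinate of each of $U_{j_1},\dots,U_{j_l}$. With $A'=A\cup\{j_1,\dots,j_l\}$, the variable $\xi'$ is $\mathcal G_{A'}$-measurable, $N\subseteq N[A']$, and
$$\|\xi'\|_{t/(a+l)}\le\|\xi\|_{t/a}\,D^{-l}\,m_{k-1}(A')^{l/t}.$$
By (3), the induction hypothesis applies with $(s-l,a+l,A',N)$ in place of $(s,a,A,J)$. Up to a constant, the terms of degree $l$ therefore contribute at most
$$\|\xi\|_{t/a}\,D^{-l}\sum_{j_1,\dots,j_l\in N}m_{k-1}(A')^{s/t}\lesssim\|\xi\|_{t/a}\Big(m_{k-1}(A)+\frac1D\sum_{j\in N}m_{k-1}(j)\Big)^{s/t}\lesssim\|\xi\|_{t/a}\,m_k(A)^{s/t}.$$
We used Jensen's inequality and then (18). This proves the claim.

Now let $t=a+s$ as in the lemma. The claim with $A=\{i\}$, $J=\emptyset$, $\xi=1\in L^\infty$ and $\mathcal G=\sigma(U_i)$ gives $\|R_{i,s}\|_{t/s}\lesssim m_{\lceil s\rceil}(i)^{s/t}$. By Hölder's inequality and (18),
$$\Theta(a,s)\le\sum_i\|U_i\|_t^a\,\|R_{i,s}\|_{t/s}\lesssim D^{-a}\,m_{\lceil s\rceil}(I)\lesssim D^s\sum_i\mathbb E|U_i|^t.\qquad∎$$

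### C.2 Proof of Proposition 1

(a) The normalized sum lies in $n^{-1/2}\mathbb Z$, and $\mathbb E\operatorname{dist}(Z,n^{-1/2}\mathbb Z)\gtrsim n^{-1/2}$.

(b) Take $X_i$ symmetric with unit variance and $\mathbb P(|X_i|>x)\asymp x^{-r'}$ for large $x$. Let $y=\sqrt{2r'\log n}$. Lévy's inequality $\mathbb P(|S_n|>x)\ge\frac12\mathbb P(\max_i|X_i|>x)$ gives
$$\mathbb P(|S_n|/\sqrt n>2y)\gtrsim n^{1-r'/2}y^{-r'},$$
whereas $\mathbb P(|Z|>y)\le2n^{-r'}$. For large $n$, every coupling thus has $\mathbb E|S_n/\sqrt n-Z|^p\gtrsim y^{p-r'}n^{1-r'/2}$.

(c) Let $M=\lceil D^{r/(r-2)}\rceil$ and $n=MD$. Take $M$ independent variables, each equal to $\pm\sqrt{M/D}$ with probability $1/(2M)$ per sign and to $0$ otherwise. Repeat each of them $D$ times. Then $\Sigma_n=1$, $L_t=1$, and
$$\mathbb E|X_i|^r=M^{r/2-1}D^{-r/2}=\big(D^{r-1}n^{1-r/2}\big)^{-1}\in[1,2^{r/2}].$$
The sum $S_n/\sqrt n$ is integer-valued, so $\Delta_{n,1}\ge\mathbb E\operatorname{dist}(Z,\mathbb Z)$. ∎

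## Appendix D. Proof of Lemma 3

### D.1 Preliminaries

Extend the chain to negative times by variables with law $\mu_0$, independent of each other and of $(x_i)_{i\ge0}$. Regard $U_i$ as a function of $x_i$, with $U_i=0$ for $i\notin I$. For $j<k$, put
$$N_{j,k}(x,\cdot)=P_{j,k}(x,\cdot)-\mu_k .$$
This kernel vanishes when $j<0$. For a signed kernel $K$, we write $|K|$ for its total variation kernel.

Under Assumption 1, $\pi(V)<\infty$ and there is $\rho\in(0,1)$ with $\sup_{|f|\le V}|P^lf(x)-\pi(f)|\lesssim\rho^lV(x)$ (Meyn and Tweedie 2009, Theorem 15.0.1). Hence $\sup_j\mu_j(V)<\infty$, $|\mathbb ES_n|\lesssim1$ and $|N_{j,k}|V\lesssim\rho^{k-j}V$. With $v=V^{1/r}$, Jensen's inequality gives
$$P_{j,k}v^b\lesssim v^b,\qquad|N_{j,k}|v^b\lesssim\rho^{(k-j)b/r}v^b,\qquad0\le b\le r. \tag{19}$$

The covariance of $h_j(x_j)$ and $h_k(x_k)$ has norm at most
$$\iint|h_j(x)|\,|h_k(y)|\,\mu_j(dx)\,|N_{j,k}|(x,dy).$$
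For Theorem 2, this is $\mathcal O(\rho^{(k-j)/r})$ by (19). For Theorem 3, it is $\mathcal O(\beta(k-j)^{1-2/q})$ by Hölder's inequality, since the measure has mass at most $2\beta(k-j)$ and marginals at most $2\mu_j$ and $2\mu_k$. Both bounds are summable, so $\lambda_{\max}(\Sigma_n)\lesssim1$.

Finally, there is $\kappa\asymp n^{-1/2}$ with $|U_i|\le\kappa v$ in Theorem 2, and $\|U_i\|_q\le\kappa$ in Theorem 3. It remains to show that
$$\mathbb E\big[|U_i|^aR_{i,s}\big]\lesssim\kappa^{a+s}. \tag{20}$$

### D.2 Windows and Widening

Let $\nu_j^-$ be the joint law of $(x_j,\sum_{i\le j}U_i)$. Let $\nu_k^+(y,\cdot)$ be the law of $\sum_{i\ge k}U_i$ given $x_k=y$. For $j<k$, a finite family $K=(K_m)$ of signed kernels and a family $f=(f_m)$ in $\mathcal F_s$, define
$$T_{j,k}(K,f)=\sum_m\int f_m(z+z')\,\nu_j^-(dx,dz)\,K_m(x,dy)\,\nu_k^+(y,dz').$$
Operations on families act on each member, and $|K|=\sum_m|K_m|$. Functions placed next to kernels act by multiplication. The integrals converge absolutely when the kernel norms used below are finite.

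**Reduction.** The class $\mathcal F_s$ is symmetric, and $R_{i,s}$ is a countable supremum. By monotone convergence, the left side of (20) is therefore at most the supremum of
$$T_{i,i+1}(K,f),\qquad K_m=|U_i|^a\mathbf 1_{E_m}P_{i,i+1}, \tag{21}$$
over finite measurable partitions $(E_m)$ of $\mathcal X$ and $f_m\in\mathcal F_s$. For this family, $|K|=|U_i|^aP_{i,i+1}$.

**Widening.** A right widening replaces $T_{j,k}(K,f)$ by $T_{j,k+1}(KP_{k,k+1},f)$. By the Markov property, this deletes $U_k$ from the argument of $f_m$. A left widening replaces it by $T_{j-1,k}(P_{j-1,j}K,f)$, which deletes $U_j$. We call the absolute change the *cost*. By (2), the old value minus the new value equals, respectively,
$$\begin{aligned}&\sum_{1\le|\alpha|<s}\frac1{\alpha!}\,T_{j,k+1}\big(KU_k^\alpha P_{k,k+1},\partial^\alpha f\big)+\mathcal O\big(\mu_j|K|(|U_k|^s)\big),\\&\sum_{1\le|\alpha|<s}\frac1{\alpha!}\,T_{j-1,k}\big(P_{j-1,j}U_j^\alpha K,\partial^\alpha f\big)+\mathcal O\big(\mu_j(|U_j|^s\,|K|1)\big).\end{aligned} \tag{22}$$

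**Two telescoping sums.** Put $c_m=\mu_jK_m1$ and $K_m^\circ=K_m-c_mP_{j,k}$. Let $K^{(0)}=K^\circ$ and $K^{(l)}=P_{j-l,j}K^\circ P_{k,k+l}$ for $l\ge1$. Then
$$T_{j,k}(K,f)=T_{j,k}(cP_{j,k},f)+T_{j,k}(K^\circ,f).$$

- **Inner part.** We have $T_{j,j+1}(cP_{j,j+1},f)=\sum_mc_m\mathbb Ef_m(W)=0$. The first term is thus bounded by the cost of $k-j-1$ right widenings.
- **Outer part.** For large $l$ both partial sums vanish, so $T_{j-l,k+l}(K^{(l)},f)=\sum_mf_m(0)\,\mu_jK_m^\circ1=0$. The second term is thus bounded by the total cost of passing through $K^{(0)},K^{(1)},\dots$.

Since $\mu_jK_m^\circ1=0$, we have for $l\ge1$
$$K^{(l)}=N_{j-l,j}K^\circ P_{k,k+l}+1\otimes\big(\mu_jK^\circ N_{k,k+l}\big), \tag{23}$$
where $1\otimes\nu$ is the kernel constantly equal to $\nu$.

### D.3 Geometric Drift

For $0<a\le r$, define
$$\|K\|_{(a)}=\sup_{0\le b\le r-a}\ \sup_x\frac{|K|v^b(x)}{v(x)^{a+b}}.$$
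By (19), composing with a transition kernel on either side increases this norm by at most a constant factor. Multiplying by $U_i^\alpha$ on either side gives a family whose $(a+|\alpha|)$-norm is at most $\kappa^{|\alpha|}\|K\|_{(a)}$. Also $\sum_m|c_m|+\|K^\circ\|_{(a)}\lesssim\|K\|_{(a)}$.

For $0<a<r$, we have
$$\|K^{(l)}\|_{(a)}\lesssim\big(\rho^{la/r}+\rho^{l(r-a)/r}\big)\|K\|_{(a)}. \tag{24}$$
For the first term of (23), apply (19) with exponent $a+b\ge a$. For the second, use $v^b\le v^{r-a}$ to get
$$\mu_j|K^\circ||N_{k,k+l}|v^b\lesssim\rho^{l(r-a)/r}\,\|K^\circ\|_{(a)}\,\mu_j(V).$$

**Claim.** *If $a,s>0$ and $a+s\le r$, then $|T_{j,k}(K,f)|\lesssim(k-j)^{\lceil s\rceil}\kappa^s\|K\|_{(a)}$.*

We use induction on $\lceil s\rceil$. The remainders in (22) are $\mathcal O(\kappa^s\|K\|_{(a)})$, because $\mu_j(v^{a+s})\lesssim1$. The Taylor terms are absent when $s\le1$. Otherwise, by (3), the induction hypothesis applies to them with $(a+|\alpha|,s-|\alpha|)$. One widening of a window of length $\ell$ with kernel $K'$ therefore costs
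$$\mathcal O\big(\ell^{\lceil s\rceil-1}\kappa^s\|K'\|_{(a)}\big).$$

The inner part consists of fewer than $k-j$ such steps, each with $\ell\le k-j$ and $\|K'\|_{(a)}\lesssim\|K\|_{(a)}$. By (24), the outer part costs at most a constant times
$$\kappa^s\sum_{l\ge0}(k-j+2l+1)^{\lceil s\rceil-1}\|K^{(l)}\|_{(a)}\lesssim(k-j)^{\lceil s\rceil-1}\kappa^s\|K\|_{(a)}.$$
This proves the claim. The family (21) has $\|K\|_{(a)}\lesssim\kappa^a$, so (20) follows.

### D.4 Polynomial Mixing

For a family $K$ on the window $(j,k)$ and $0<b\le1$, define
$$\langle K\rangle_b=\sup\mu_j\big(\varphi\,|K|\psi\big).$$
The supremum runs over $b_1,b_2\ge0$ with $b_1+b_2\le b$, and over $\varphi,\psi\ge0$ in the unit balls of $L^{1/b_1}(\mu_j)$ and $L^{1/b_2}(\mu_k)$. This norm increases with $b$ and dominates the mass $\mu_j|K|1$.

Hölder's inequality and the contractivity of conditional expectations give three facts:

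- $\langle P_{j,k}\rangle_b\le1$, and hence $\langle K^\circ\rangle_b\le2\langle K\rangle_b$.
- Widening does not increase $\langle\cdot\rangle_b$.
- Multiplying $K$ on the left by a function bounded by $|U_j|^e$, or on the right by one bounded by $|U_k|^e$, gives a family $K'$ with $\langle K'\rangle_b\le\kappa^e\langle K\rangle_{b+e/q}$, provided $b+e/q\le1$.

The analogue of (24) is
$$\langle K^{(l)}\rangle_b\lesssim\beta(l)^{b'-b}\langle K\rangle_{b'},\qquad0<b<b'\le1,\quad l\ge1. \tag{25}$$
To see this, let $\varphi$ be the density of $\mu_{j-l}|N_{j-l,j}|$ with respect to $\mu_j$, and let $\psi=|N_{k,k+l}|1$. Both are bounded by $2$ and have mean at most $2\beta(l)$. Their $L^{1/b'}$ norms are therefore at most $2\beta(l)^{b'}$. By (23), the mass of $K^{(l)}$ is at most
$$\mu_j(\varphi|K^\circ|1)+\mu_j|K^\circ|\psi\lesssim\beta(l)^{b'}\langle K\rangle_{b'}.$$
Hölder's inequality bounds $\langle K^{(l)}\rangle_b$ by $\langle K^{(l)}\rangle_{b'}^{b/b'}$ times this mass to the power $1-b/b'$. This proves (25).

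**Claim.** *Fix $\gamma>1/\tau$. If $0<s<r$ and $s/q+s\gamma\le1$, then*
$$|T_{j,k}(K,f)|\lesssim\kappa^s\big((k-j)^s\langle K\rangle_{s/q}+\langle K\rangle_{s/q+s\gamma}\big).$$

*The case $s\le1$.* Performing $\ell$ right widenings at once costs at most $\mu_j|K|\psi$, where
$$\psi(y)=\mathbb E\big[|U_k+\dots+U_{k+\ell-1}|^s\mid x_k=y\big].$$
This function has $L^{q/s}(\mu_k)$ norm at most $(\ell\kappa)^s$. The cost is thus at most $(\ell\kappa)^s\langle K\rangle_{s/q}$, which handles the inner part. The same bound holds on the left, by conditioning the deleted summands on $x_j$.

For the outer part, pass through $l=0,1,2,4,\dots$. By (25), the total cost is at most a constant times
$$\kappa^s\langle K\rangle_{s/q}+\kappa^s\sum_{l\in\{1,2,4,\dots\}}l^s\beta(l)^{s\gamma}\langle K\rangle_{s/q+s\gamma}.$$
The series converges because $\tau\gamma>1$.

*The case $s>1$.* Use induction on $\lceil s\rceil$. By (22), (3) and the three facts, one widening of a window of length $\ell$ with kernel $K'$ costs at most a constant times
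$$\kappa^s\big(\ell^{s-1}\langle K'\rangle_{s/q}+\langle K'\rangle_{s/q+(s-1)\gamma}\big).$$
In the inner part, every norm of $K'$ is at most $\sum_m|c_m|\le\langle K\rangle_{s/q}$. Its total cost is therefore $\mathcal O(\kappa^s(k-j)^s\langle K\rangle_{s/q})$.

For the outer part, we split the first sum at $l=k-j$ and use (25):
$$\sum_{l\ge0}(k-j+2l+1)^{s-1}\langle K^{(l)}\rangle_{s/q}\lesssim(k-j)^s\langle K\rangle_{s/q}+\sum_{l\ge1}l^{s-1}\beta(l)^{s\gamma}\langle K\rangle_{s/q+s\gamma},$$
$$\sum_{l\ge0}\langle K^{(l)}\rangle_{s/q+(s-1)\gamma}\lesssim\Big(1+\sum_{l\ge1}\beta(l)^\gamma\Big)\langle K\rangle_{s/q+s\gamma}.$$
Both series converge because $\tau\gamma>1$. This proves the claim.

Finally, if $r/q+s/\tau<1$, choose $\gamma>1/\tau$ with $r/q+s\gamma\le1$. Since $a+s\le r$, the family (21) satisfies
$$\langle K\rangle_{s/q+s\gamma}\le\kappa^a\langle P_{i,i+1}\rangle_{(a+s)/q+s\gamma}\le\kappa^a.$$
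The claim now gives (20). Summing (20) over $i$ completes the proof of Lemma 3. ∎
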